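# Steinberg relations for reciprocity sheaves from three rational functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koizumi proved that every bounded symbol with values in a reciprocity sheaf satisfies the Steinberg relation and, in characteristic different from 2, two additive analogues. We give an elementary proof. Weak approximation yields a reciprocity law on the projective line, and each relation follows by applying this law to one explicit rational function.

## 1. Introduction

Let $k$ be a perfect field and $F$ a reciprocity sheaf over $k$. Reciprocity sheaves and conductors are recalled in §2. A *geometric DVR* is the local ring of a smooth $k$-scheme at a point of codimension one. A *geometric henselian field* is the fraction field of the henselization of such a ring.

Following [Ko], an *$(r,s)$-symbol* for $F$ is a family of $\mathbb Z$-multilinear maps
$$\varphi_K\colon K^r\times (K^\times)^s\to F(K),$$
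one for each field $K/k$, with the following properties.

* **(Sym1)** It is natural in $K$.
* **(Sym2)** If $K'/K$ is finite and all entries other than $u$ lie in $K$, then $\operatorname{Tr}_{K'/K}\varphi_{K'}(\dots,u,\dots)=\varphi_K(\dots,u',\dots)$. Here $u'$ is the trace of $u$ in an additive slot and its norm in a multiplicative slot.
* **(Sym3)** If $R$ is a geometric DVR with fraction field $K$, then $\varphi_K$ maps $R^r\times(R^\times)^s$ into $F(R)\subset F(K)$, compatibly with reduction to the residue field.

The symbol is *bounded* if it also satisfies:

* **(Sym4)** For every geometric henselian field $L$,
$$c_L^F\big(\varphi_L(u_1,\dots,u_r\mid w_1,\dots,w_s)\big)\le \sum_i c_L^{\mathbb G_a^\#}(u_i)+\sum_j c_L^{\mathbb G_m^\#}(w_j).$$

**Theorem** (Koizumi). *Let $\varphi$ be a bounded $(r,s)$-symbol for $F$, let $K/k$ be a field, and let $a,b,c,d\in K^\times$, with $a\neq1$ in the first two relations. Then*
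$$\varphi_K(\dots\mid\dots,a,\dots,1-a,\dots)=0.\tag{ST1}$$
*If $\operatorname{char}k\ne2$, then also*
$$\varphi_K(\dots,ca,\dots\mid\dots,a,\dots)+\varphi_K(\dots,c(1-a),\dots\mid\dots,1-a,\dots)=0,\tag{ST2}$$
$$\begin{aligned}&\varphi_K(\dots,bc,\dots,ad,\dots\mid\dots)+\varphi_K(\dots,ac,\dots,bd,\dots\mid\dots)\\
={}&\varphi_K(\dots,c,\dots,abd,\dots\mid\dots)+\varphi_K(\dots,abc,\dots,d,\dots\mid\dots).\end{aligned}\tag{ST3}$$
*In each relation, the omitted entries are arbitrary and are the same in all terms.*

### Previous results

The simplest complete proof I know is Koizumi's. It first turns $\varphi$ into a morphism out of a Suslin homology sheaf with modulus. This uses Morel's unramified sheaves, Saito's purity theorem [Sa], and the conductor criterion of Rülling–Saito [RS]. Relations (ST1) and (ST3) then follow from computations of such sheaves by Rülling–Sugiyama–Yamazaki [RSY].

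Those computations give (ST2) only outside characteristics $2,3,5$. To include characteristics $3$ and $5$, Koizumi uses Witt vectors, a blow-up technique of Hu–Kriz, and Saito's theorems on cube invariance and logarithmic blow-up invariance of cohomology.

### What is new

The contribution is the proof, which uses none of this machinery. It applies a reciprocity law on $\mathbb P^1$ to the following data.

| Relation | Variable entries | Function |
|---|---|---|
| (ST1) | $t,\ 1-t$ | $\dfrac{(t^2-a)(t^4-a)}{(t^3-a)^2}$ |
| (ST2) | $ct,\ t$ | $\left(\dfrac{(t-a)(t-1+a)(t+1)}{(t+a)(t+1-a)(t-1)}\right)^2$ |
| (ST3) | $ct,\ abd/t$ | $\dfrac{(t^2-a^2)(t^2-b^2)}{(t^2-1)(t^2-a^2b^2)}$ |

The reciprocity law is known in greater generality ([RS], [Ko]), but we prove the case we need from the definitions. The only theorem about reciprocity sheaves that we use is the following, which the formulation of (Sym3) already presupposes.

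> **Injectivity** (a special case of [Sa, Theorem 0.2]). For a geometric DVR $R$, the map $F(R)\to F(\operatorname{Frac}R)$ is injective.

Several ideas are borrowed. The approximation argument in §3 is modelled on the theory of local symbols [Se, Ch. III]. The norm computation in §4.1 is the one in Tate's proof of [Ta, Theorem 3.1]. Explicit functions on the line are used to prove Steinberg relations in [MVW, Lecture 5]. The entries $(t\mid t)$ and the symmetry $t\mapsto -t$ occur in [Ko, §4]. I do not recall seeing the three functions above used for this purpose, but I was unable to search the literature.

## 2. Definitions

As usual, a presheaf with transfers is extended by filtered colimits to limits of smooth $k$-schemes. Since $k$ is perfect, this covers all fields over $k$, and all regular curves over finitely generated fields $K/k$. The transfers $\operatorname{Tr}_{K'/K}\colon F(K')\to F(K)$ are transitive, and restriction followed by transfer is multiplication by $[K':K]$.

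**Reciprocity sheaves** [KSY]. A *proper modulus pair* $(X,E)$ is a proper $k$-scheme $X$ with an effective Cartier divisor $E$ whose complement is smooth.

Let $Y$ be smooth. A finite correspondence $\gamma$ from $Y\times(\mathbb P^1\setminus\{1\})$ to $X\setminus |E|$ is *admissible* if the pullback of $\{1\}$ dominates the pullback of $E$ on the normalization of the closure of each component in $Y\times\mathbb P^1\times X$. A section $\eta\in F(X\setminus|E|)$ *has modulus $(X,E)$* if
$$\gamma_0^*\eta=\gamma_\infty^*\eta\quad\text{in }F(Y)$$
for all such $Y$ and $\gamma$, where $\gamma_0,\gamma_\infty$ are the fibres at $0,\infty$. This is the usual definition after a change of coordinate on $\mathbb P^1$. These sections form the group $\widetilde F(X,E)$.

A *reciprocity sheaf* is a Nisnevich sheaf with transfers in which every section over a smooth scheme $V$ has some modulus $(X,E)$ with $X\setminus|E|=V$.

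**Conductors** [RS], [Ko, §1]. Let $G$ be a cube-invariant presheaf on proper modulus pairs. We need only three examples:

* $\widetilde F$, whose conductor is written $c^F$;
* $\mathbb G_a^\#$, the maximal cube-invariant quotient of $\mathbb Z_{\rm tr}(\mathbb P^1,2[\infty])/\mathbb Z_{\rm tr}(\{0\})$;
* $\mathbb G_m^\#$, the maximal cube-invariant quotient of $\mathbb Z_{\rm tr}(\mathbb P^1,[0]+[\infty])/\mathbb Z_{\rm tr}(\{1\})$.

Over a geometric henselian field $(L,v)$, their groups of sections are $F(L)$, $L$ and $L^\times$. For such a section $\alpha$, the definition of the conductor reads as follows.

> **(C)** $c_L^G(\alpha)\le n$ if and only if $\alpha=\rho^*\eta$ over $L$ for some proper modulus pair $(X,E)$, some $\eta\in G(X,E)$, and some $k$-morphism $\rho\colon\operatorname{Spec}\mathcal O_L\to X$ that sends the generic point outside $|E|$ and satisfies $v(\rho^*E)\le n$.

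In the notation of [Ko], the condition is that $\alpha$ comes from $\tau_!G(\mathcal O_L,\mathfrak m^{-n})$. This is the same as (C). That group is the colimit of the groups $G(X,E)$ over compactifications of finite type models of $(\mathcal O_L,\mathfrak m^{-n})$, so its elements have the stated form. Conversely, any $\rho$ as in (C) is a morphism of pairs, so it pulls $\eta$ back to that group.

An element $u\in L$ or $w\in L^\times$ is the pullback of the tautological section of $\mathbb G_a^\#$ or $\mathbb G_m^\#$ along the corresponding point of $\mathbb P^1(L)=\mathbb P^1(\mathcal O_L)$. By (C), its conductor is at most $2\max(0,-v(u))$ or $|v(w)|$, respectively. Hence a bounded symbol satisfies
$$c_L^F\big(\varphi_L(u\mid w)\big)\le 2\sum_i\max(0,-v(u_i))+\sum_j|v(w_j)|.\tag{B}$$
We use boundedness only through (B).

## 3. Reciprocity on the projective line

In this section $K$ is finitely generated over $k$, and a *curve* is a connected regular projective curve over $K$. For an effective divisor $D=\sum n_x[x]$, we write $f\equiv1\bmod D$ if $v_x(f-1)\ge n_x$ for all $x\in|D|$.

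For an open subset $W$ of a curve, a section $\xi\in F(W)$, and a zero-cycle $z=\sum m_x[x]$ on $W$, put
$$\langle\xi,z\rangle=\sum_x m_x\operatorname{Tr}_{K(x)/K}\xi(x)\in F(K).$$
The two properties of transfers recalled above give $\langle\pi^*\xi,z\rangle=\langle\xi,\pi_*z\rangle$ for a finite $K$-morphism $\pi$ of curves.

The first lemma translates the definition of a modulus into this notation.

**Lemma 1.** *Let $\eta\in\widetilde F(X,E)$, let $C$ be a curve, and let $p\colon C\to X$ be a $k$-morphism with image not contained in $|E|$. If $g\in K(C)^\times$ and $g\equiv1\bmod p^*E$, then $\langle p^*\eta,\operatorname{div}g\rangle=0$.*

*Proof.* If $g$ is algebraic over $K$, its divisor is zero. Otherwise $g\colon C\to\mathbb P^1_K$ is finite and flat, and the hypothesis says that $g^*[1]\ge p^*E$. Thus
$$\gamma=(g,p)_*[C\setminus g^{-1}(1)]$$
is an admissible finite correspondence from $\mathbb P^1_K\setminus\{1\}$ to $X\setminus|E|$. It spreads out to an admissible correspondence over some smooth $Y$ with function field $K$. Therefore $\langle p^*\eta,\operatorname{div}g\rangle=\gamma_0^*\eta-\gamma_\infty^*\eta=0$. ∎

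The local ring of $\mathbb P^1_K$ at a closed point $x$ is a geometric DVR. Let $L_x$ be the fraction field of its henselization.

**Lemma 2.** *Let $D=\sum n_x[x]$ be an effective divisor on $\mathbb P^1_K$ with complement $U$. Suppose that $\xi\in F(U)$ satisfies $c^F_{L_x}(\xi)\le n_x$ for all $x\in|D|$. Then $\langle\xi,\operatorname{div}f\rangle=0$ for every $f\in K(t)^\times$ with $f\equiv1\bmod D$.*

*Proof.* **Step 1: the conclusion holds for functions congruent to $1$ modulo a large multiple of $D$.**

The section $\xi$ is pulled back from a section on a smooth $k$-scheme $V$ along a map $U\to V$. Choose a modulus $(X_0,E_0)$ for that section, with $X_0\setminus|E_0|=V$. By properness, the map extends to $p_0\colon\mathbb P^1_K\to X_0$. The divisor $p_0^*E_0$ is supported on $|D|$, so $p_0^*E_0\le mD$ for some $m\ge1$. Lemma 1 gives
$$\langle\xi,\operatorname{div}h\rangle=0\quad\text{whenever }h\equiv1\bmod mD.\tag{1}$$

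**Step 2: for each $x\in|D|$ there is $f_x\in K(t)^\times$, arbitrarily close to $f$ at $x$ and to $1$ at the other points of $|D|$, with $\langle\xi,\operatorname{div}f_x\rangle=0$.**

By (C), we have $\xi=\rho^*\eta$ in $F(L_x)$, where $\eta\in\widetilde F(X,E)$ and $v(\rho^*E)\le n_x$. The field $L_x$ is a filtered union of finite separable extensions of $K(t)$. Hence the map $\operatorname{Spec}L_x\to X$ and the equality $\xi=\rho^*\eta$ both descend to one such extension $M\subset L_x$.

Let $\pi\colon C\to\mathbb P^1_K$ be the normalization in $M$. By properness, $\operatorname{Spec}M\to X$ extends to $p\colon C\to X$. The valuation of $L_x$ determines a point $y\in C$ above $x$. The completions of $M$ at $y$ and of $K(t)$ at $x$ coincide, and $p^*E$ has multiplicity $v(\rho^*E)\le n_x$ at $y$.

The sections $\pi^*\xi$ and $p^*\eta$ agree in $F(M)$, so they agree on some dense open set
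$$W\subset\pi^{-1}(U)\setminus|p^*E|.$$
By weak approximation, choose $g\in M^\times$ close to $f$ at $y$ and close to $1$ at the finitely many other points of $C\setminus W$. For a close enough approximation, $\operatorname{div}g$ is supported in $W$ and $g\equiv1\bmod p^*E$. At $y$, this uses $v_x(f-1)\ge n_x\geq 1$.

Put $f_x=N_{M/K(t)}(g)$. Since $\operatorname{div}f_x=\pi_*\operatorname{div}g$, Lemma 1 gives
$$\langle\xi,\operatorname{div}f_x\rangle=\langle\pi^*\xi,\operatorname{div}g\rangle=\langle p^*\eta,\operatorname{div}g\rangle=0.$$
At a point of $|D|$, the function $f_x$ is the product of the local norms of $g$ at the points above it, all of which lie in $C\setminus W$. Local norms are continuous, and the one at $y$ is the identity. So $f_x$ has the required approximation properties.

**Step 3.** Choose the $f_x$ so that $h=f/\prod_{x\in|D|}f_x$ satisfies $h\equiv1\bmod mD$. Then (1) and Step 2 give $\langle\xi,\operatorname{div}f\rangle=0$. ∎

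Write $(u)_0$ and $(u)_\infty$ for the divisors of zeros and poles of a function $u$.

**Proposition 3.** *Let $\varphi$ be a bounded $(r,s)$-symbol. Let $u_1,\dots,u_r\in K(t)$ and $w_1,\dots,w_s\in K(t)^\times$, and put*
$$D=2\sum_i(u_i)_\infty+\sum_j\big((w_j)_0+(w_j)_\infty\big).$$
*If $f\in K(t)^\times$ and $f\equiv1\bmod D$, then*
$$\sum_{x\notin|D|}v_x(f)\operatorname{Tr}_{K(x)/K}\varphi_{K(x)}\big(u(x)\mid w(x)\big)=0.$$

*Proof.* Put $U=\mathbb P^1_K\setminus|D|$ and $\xi=\varphi_{K(t)}(u\mid w)$. By (Sym3), $\xi$ extends to a neighbourhood of each closed point $x\in U$, with value $\varphi_{K(x)}(u(x)\mid w(x))$ at $x$. By injectivity, these extensions have the same germs on overlaps, so they glue to a section of $F(U)$. By (B), this section satisfies the hypothesis of Lemma 2. ∎

## 4. Proof of the theorem

Each relation involves finitely many elements of $K$. By (Sym1), we may therefore assume that $K$ is finitely generated over $k$.

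We display only the two relevant slots. The other entries are constants, so they contribute nothing to the divisor $D$ in Proposition 3. The sum in that proposition is linear in $\operatorname{div}f$, so coincidences among the zeros and poles listed below do not matter.

### 4.1. The relation (ST1)

Write $\{x,y\}$ for the symbol in the two multiplicative slots. The entries $t,1-t$ give $D=[0]+[1]+2[\infty]$. Take
$$f=\frac{(t^2-a)(t^4-a)}{(t^3-a)^2}=1-\frac{a\,t^2(t-1)^2}{(t^3-a)^2}.$$
Since $a\ne0,1$, the second expression shows that $f\equiv1\bmod D$.

For $n\ge1$, factor $t^n-a=\prod_iP_i^{m_i}$ into monic irreducible polynomials. Let $\alpha_i$ be a root of $P_i$, and put
$$S_n=\sum_i m_i\operatorname{Tr}_{K(\alpha_i)/K}\{\alpha_i,1-\alpha_i\}.$$
Proposition 3 says that $S_2+S_4-2S_3=0$.

We have $\alpha_i^n=a$ and $N_{K(\alpha_i)/K}(1-\alpha_i)=P_i(1)$, whether or not $P_i$ is separable. Multilinearity and (Sym2) give
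$$nS_n=\sum_i m_i\operatorname{Tr}_{K(\alpha_i)/K}\{a,1-\alpha_i\}=\Big\{a,\prod_iP_i(1)^{m_i}\Big\}=\{a,1-a\}.$$
Hence, in every characteristic,
$$0=12(S_2+S_4-2S_3)=(6+3-8)\{a,1-a\}=\{a,1-a\}.$$

### 4.2. The relation (ST2)

Put $a'=1-a$, and let $g(x)=\varphi_K(cx\mid x)$ for $x\in K^\times$. The entries $(ct\mid t)$ give $D=[0]+3[\infty]$. Let
$$\begin{aligned}P&=(t-a)(t-a')(t+1)=t^3+(aa'-1)t+aa',\\ Q&=(t+a)(t+a')(t-1)=t^3+(aa'-1)t-aa'.\end{aligned}$$
Since $Q(0)\neq0$ and $\deg Q^2=6$,
$$f=\frac{P^2}{Q^2}=1+\frac{4aa'\,t\,(t^2+aa'-1)}{Q^2}\equiv1\bmod D.$$
Proposition 3 gives
$$2\big(g(a)+g(a')+g(-1)\big)=2\big(g(-a)+g(-a')+g(1)\big).$$
By multilinearity, $g(1)=0$ and
$$2g(-x)=\varphi_K(-cx\mid x^2)=-2g(x).$$
In particular $2g(-1)=0$, and we obtain $4\big(g(a)+g(a')\big)=0$. That is,
$$\varphi_K(4ca\mid a)+\varphi_K(4c(1-a)\mid1-a)=0.$$
If $\operatorname{char}k\ne2$, replacing $c$ by $c/4$ gives (ST2).

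### 4.3. The relation (ST3)

Let $h(x)=\varphi_K(cx,abd/x)$ for $x\in K^\times$, where both slots are additive. The entries $ct,abd/t$ give $D=2[0]+2[\infty]$. Take
$$f=\frac{(t^2-a^2)(t^2-b^2)}{(t^2-1)(t^2-a^2b^2)}=1+\frac{(1-a^2)(1-b^2)\,t^2}{(t^2-1)(t^2-a^2b^2)}\equiv1\bmod D.$$
Multilinearity gives $h(-x)=h(x)$, so Proposition 3 yields
$$2h(b)+2h(a)=2h(1)+2h(ab).$$
That is,
$$\varphi_K(2bc,ad)+\varphi_K(2ac,bd)=\varphi_K(2c,abd)+\varphi_K(2abc,d).$$
If $\operatorname{char}k\ne2$, replacing $c$ by $c/2$ gives (ST3). This completes the proof of the theorem. ∎

## References

* **[Ko]** J. Koizumi, *Steinberg symbols and reciprocity sheaves*, arXiv preprint, August 2021.
* **[KSY]** B. Kahn, S. Saito, T. Yamazaki, *Reciprocity sheaves, II*, Homology Homotopy Appl. 24 (2022).
* **[MVW]** C. Mazza, V. Voevodsky, C. Weibel, *Lecture Notes on Motivic Cohomology*, Clay Math. Monographs 2, 2006.
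* **[RS]** K. Rülling, S. Saito, *Reciprocity sheaves and their ramification filtrations*, J. Inst. Math. Jussieu 22 (2023).
* **[RSY]** K. Rülling, R. Sugiyama, T. Yamazaki, *Tensor structures in the theory of modulus presheaves with transfers*, Math. Z. 300 (2022).
* **[Sa]** S. Saito, *Purity of reciprocity sheaves*, Adv. Math. 366 (2020).
* **[Se]** J.-P. Serre, *Groupes algébriques et corps de classes*, Hermann, 1959.
* **[Ta]** J. Tate, *Relations between $K_2$ and Galois cohomology*, Invent. Math. 36 (1976).
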